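\documentclass[envcountsame,envcountsect]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{listings}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\exptime}{\textsc{ExpTime}}
\begin{document}

\title{Boundedness and Termination of One-Dimensional Pushdown Vector Addition Systems Are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A pushdown vector addition system of dimension one models a recursive program with a nonnegative counter that cannot be tested for zero. Its reachability set may be finite and yet of Ackermannian size. Leroux, Sutre and Totzke showed in 2015 that boundedness is nevertheless decidable in exponential time, leaving the exact complexity open. We prove that boundedness, counter-boundedness, stack-boundedness and termination are all \pspace-complete. The upper bounds are obtained by acceleration. Procedure summaries are computed in rounds, each of which solves a linear subsystem exactly. We show that polynomially many rounds suffice, unless they expose a recursion that increases both the counter and the stack.
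\end{abstract}

\section{Introduction}

Verifying a recursive program with integer variables calls for a model that has both a stack and counters. \emph{Pushdown vector addition systems with states} (PVASS) are finite automata equipped with a stack and with nonnegative counters that can be incremented and decremented, but not tested for zero. Two basic questions about such a system are whether all its runs are finite (\emph{termination}) and whether it has finitely many reachable configurations (\emph{boundedness}). The second question can also be asked for each resource separately, which gives \emph{counter-boundedness} and \emph{stack-boundedness}.

\smallskip

Termination and boundedness are decidable in every dimension~\cite{LPS14}, by a search that may have to enumerate the reachability set. With a single counter, this set can already be finite and of Ackermannian size. Leroux, Sutre and Totzke~\cite{LST15a} avoided the enumeration in dimension one, and proved that counter-boundedness, hence boundedness, is in \exptime. A \pspace{} lower bound follows from the work of Englert et al.~\cite{EHL21}. To our knowledge the gap has remained open, and no upper bound below \exptime{} was known for any of the four problems.

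\smallskip

These problems depend on the \emph{summaries} of the system, which map the counter value at the entry of a procedure to the best value at its exit. Summaries form the least solution of a monotone constraint system, on which Kleene iteration is slow. For constraints over the integers, Leroux and Sutre~\cite{LS07} overcame this slowness by \emph{acceleration}: cyclic subsystems are solved exactly instead of being iterated. They bound the number of accelerations through a dichotomy. When transfer functions are strictly increasing between their extreme values, a cycle that still makes progress must drive some constraint to \emph{saturation}.

\paragraph{Our contribution.}
We compute summaries by a scheme that resembles this method, and we prove that termination, boundedness, counter-boundedness and stack-boundedness of one-dimensional PVASS are \pspace-complete. The upper bounds hold for binary updates, and the lower bounds hold for unary ones.

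\smallskip

Our unknowns are functions, and our constraints compose two unknowns. We therefore accelerate in rounds. A round freezes one unknown of each composition at its value from the previous round, and solves the remaining linear system exactly. Each round costs polynomial space, so the difficulty is to bound the number of rounds. This number cannot be bounded in terms of the number of procedures alone (Remark~\ref{rem:rounds}).

\smallskip

The main new ingredient is a saturation lemma (Lemma~\ref{lem:sat}). A derivation that needs many rounds contains a call with many recursive subcalls whose inputs are close to its own. Copies of the call can then be substituted for all these subcalls. Each substitution gains at least one unit, and the total gain is large enough to pay for the rest of the derivation. It follows that polynomially many rounds either answer a covering query or expose a recursion that increases both the counter and the stack. Such a recursion settles all four problems at once.

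\paragraph{Related work.}
The algorithm of~\cite{LST15a} checks, in alternating polynomial space, a derivation tree whose height and labels are exponential. We remove the alternation by bounding how much the tree has to branch. Our witnesses of counter-unboundedness are variants of the certificates of~\cite{LST15a}, and Lemma~\ref{lem:small} is close to their bound on growing patterns. Stack-boundedness is shown decidable there by a Karp--Miller construction. Coverability in dimension one was shown decidable in~\cite{LST15b}, from which we borrow summaries, and reachability was shown decidable in~\cite{BC25}.

Solving a sequence of linearized systems is the Newton iteration of Esparza, Kiefer and Luttenberger~\cite{EKL10}. Its description by Strahler numbers is also known~\cite{EKL10,ELS14}. Over commutative idempotent semirings, the number of rounds is bounded in terms of the number of unknowns, but composition of summaries is not commutative. Derivations of bounded Strahler number were studied for vector addition systems in~\cite{AG11,XF26}, where the bound is part of the input or of the syntax. Here it is a conclusion. Cutting a run at its first large value is an idea of Rackoff~\cite{Rac78}. We claim no novelty for the lower bound, which is essentially that of~\cite{EHL21}; a short proof is included for completeness.

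\paragraph{Outline.}
Section~\ref{sec:acc} defines summaries and acceleration rounds. Section~\ref{sec:conv} bounds the number of rounds and derives a polynomial-space procedure for covering queries. Section~\ref{sec:bound} applies this procedure to the four problems, and Section~\ref{sec:concl} lists some remaining questions. Two proofs are sketched in the body of the paper and given in full in the appendix.

\section{Acceleration of Summaries}\label{sec:acc}

This section recalls the model and sets up the acceleration scheme. Its results are routine. Logarithms are in base two, and numbers are encoded in binary.

\subsection{Pushdown systems and grammars}

A \emph{one-dimensional PVASS} has a finite set $Q$ of states, a finite stack alphabet $\Gamma$, and finitely many transitions $(x,a,\mathit{op},y)$. Here $x,y\in Q$, $a\in\Z$, and $\mathit{op}$ is $\mathsf{nop}$, $\mathsf{push}(\gamma)$ or $\mathsf{pop}(\gamma)$ with $\gamma\in\Gamma$. A \emph{configuration} is a triple $(x,c,w)\in Q\times\Nat\times\Gamma^*$. The transition leads from $(x,c,w)$ to $(y,c+a,w')$ if $c+a\geq 0$ and $\mathit{op}$ turns $w$ into $w'$. An initial configuration $(x_0,c_0,\varepsilon)$ is part of the input; a nonempty initial stack can be produced by extra transitions.

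The system is \emph{terminating} if no infinite run starts in the initial configuration. It is \emph{counter-bounded} (resp. \emph{stack-bounded}) if the counter (resp. the stack height) is bounded over the reachable configurations. It is \emph{bounded} if both hold.

\medskip

We work with a stateless form of the model. A \emph{grammar} $G$ has a finite set $V$ of \emph{symbols} and finitely many \emph{rules} $X\to a\,\alpha$, where $X\in V$, the \emph{update} $a$ is in $\Z$, and $\alpha\in V^*$ has length at most two. Configurations are pairs in $\Nat\times V^*$, and the rule leads from $(c,X\beta)$ to $(c+a,\alpha\beta)$ if $c+a\geq0$. Given an initial configuration $(c_0,S)$ with $S\in V$, the four properties are defined as above. Throughout the paper,
\[
N=|V|,\qquad A=\max(\{1\}\cup\{|a| : a\text{ is an update}\}),\qquad E=A\,2^N .
\]

A grammar is simulated by a PVASS that pops $X$ and pushes $\alpha$. Conversely, given a PVASS, add a bottom letter $\bot$ to $\Gamma$, and take as symbols the triples $[x,\gamma,z]$ with $x,z\in Q$. For all $\gamma,z,z'$, take the rules
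\[
\begin{array}{l@{\qquad}l}
{[x,\gamma,z]}\to a\,[y,\gamma,z] & \text{for each transition }(x,a,\mathsf{nop},y),\\
{[x,\gamma,z]}\to a\,[y,\gamma',z']\,[z',\gamma,z] & \text{for each transition }(x,a,\mathsf{push}(\gamma'),y),\\
{[x,\gamma,y]}\to a & \text{for each transition }(x,a,\mathsf{pop}(\gamma),y),
\end{array}
\]
and let $S=[x_0,\bot,x_0]$. Every run of the grammar projects to a run of the PVASS. Every run of the PVASS, finite or infinite, lifts to the grammar: at a push, choose for $z'$ the state reached by the matching pop, or any state if there is no such pop. Counter values are preserved, and stack heights differ by one. Both translations take polynomial time and preserve the four properties.

\subsection{Trees, summaries and call graphs}

A \emph{tree} is a finite ordered tree whose nodes are labeled by rules. A node labeled $X\to a\,\alpha$ has \emph{symbol} $X$, and the symbols of its children spell $\alpha$. An \emph{$X$-tree} is a tree whose root has symbol $X$. We write $p\prec p'$ if $p$ is a proper ancestor of $p'$, and $t_p$ for the subtree of $t$ at $p$. The \emph{yield} of a tree is the sequence of its updates in preorder, and its \emph{effect} is the sum of the yield. The effect of $t_p$ is written $\eff(p)$.

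Given $c\in\Nat$, the \emph{values} of $t$ from $c$ are obtained by adding $c$ to the sums of all prefixes of the yield, including the empty one. The tree is \emph{valid from $c$} if these values are nonnegative, and the last value is its \emph{output}. The \emph{input} $\inp(p)$ of a node is the value just before its update. Runs from $(c,X)$ to $(d,\varepsilon)$ correspond to $X$-trees valid from $c$ with output $d$.

Raising the counter preserves validity. In particular, suppose that $t_p$ is replaced by a tree with the same root symbol that is valid from $\inp(p)$ and has effect at least $\eff(p)$. Then the whole tree remains valid, and its effect grows by the difference. We use this fact without further mention.

A symbol $X$ is \emph{productive} if an $X$-tree exists. We then fix a \emph{default} $X$-tree, in which no symbol repeats along a branch. It has fewer than $2^N$ nodes, so all prefix sums of its yield lie between $-E$ and $E$.

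\medskip

The \emph{summary} of $X$ is defined by $\sigma_X(c)=\sup\{d : (c,X)\to^*(d,\varepsilon)\}$, with $\sup\emptyset=-\infty$. It extends to words over $V\cup\Z$, an integer being executed as an update. Summaries form the least solution of the constraints
\[
\sigma_X(c)\geq c+a,\qquad \sigma_X(c)\geq\sigma_Y(c+a),\qquad \sigma_X(c)\geq\sigma_Z(\sigma_Y(c+a)),
\]
which come from the rules $X\to a$, $X\to aY$ and $X\to aYZ$ when $c+a\geq0$. Here $\sigma_Z$ is extended to $\pm\infty$ by taking suprema. Summaries satisfy $\sigma_X(c+1)\geq\sigma_X(c)+1$. They are thus strictly increasing where finite, like the bounded-increasing functions of~\cite{LS07}.

\medskip

The \emph{call graph} $\C$ has vertex set $\Nat\times V$. When $c+a\geq0$, it has
\begin{itemize}
\item an edge from $(c,X)$ to $(c+a,Y)$ for each rule $X\to aY$;
\item a \emph{push edge} from $(c,X)$ to $(c+a,Y)$ for each rule $X\to aYZ$;
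\item an edge from $(c,X)$ to $(e,Z)$ for each rule $X\to aYZ$ and each $e$ such that $(c+a,Y)\to^*(e,\varepsilon)$.
\end{itemize}
By induction on runs, $(c,X)$ reaches a configuration $(d,Y\beta)$ with $|\beta|=h$ if and only if $\C$ has a path from $(c,X)$ to $(d,Y)$ with $h$ push edges. Nonempty runs correspond to nonempty paths. Every branch of a valid tree gives a path of $\C$, and every path can be shifted upwards by a constant.

A path is \emph{pushing} if it contains a push edge. A \emph{loop} is a nonempty path from a vertex $(c,Y)$ to a vertex $(c',Y)$ with $c'\geq c$. It is \emph{increasing} if $c'>c$. A \emph{climb} is a loop that is both increasing and pushing. Unless another source is specified, \emph{reachable} means reachable from $(c_0,S)$. Since loops can be repeated, a reachable climb violates all four properties.

\subsection{Acceleration rounds}

The \emph{rank}, or Strahler number, of a tree is defined bottom-up. A leaf has rank $0$. A node with one child has the rank of that child. A node whose children have ranks $r_1$ and $r_2$ has rank $\max\{r_1,r_2,1+\min\{r_1,r_2\}\}$. Default trees have rank less than $N$.

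\begin{lemma}\label{lem:rank}
Let $U$ be a nonempty set of nodes of $t$ that is closed under ancestors. Suppose that at most $q$ nodes of $U$ have no child in $U$, and that every subtree rooted outside $U$ has rank at most $k$, where $k\geq0$. Then $\rank(t)\leq k+1+\log q$.
\end{lemma}
\begin{proof}
For $p\in U$, let $q_p$ count the nodes of $U$ in $t_p$ that have no child in $U$. We show $\rank(t_p)\leq k+1+\log q_p$ by induction. If $p$ has no child in $U$, its rank is at most $k+1$. If it has exactly one, its rank equals the rank of that child or is at most $k+1$. If it has two, one of them, say $p'$, satisfies $q_{p'}\leq q_p/2$, so the smaller of their ranks is at most $k+\log q_p$. \qed
\end{proof}

Fix $M\in\Nat$. Let $\T_k^M$ be the set of triples $(c,X,d)$ such that some $X$-tree of rank at most $k$ is valid from $c$, has output $d$, and has all its values at most $M$. Put $\T_{-1}^M=\emptyset$. Then $\T_k^M$ is the least set of triples over $\{0,\ldots,M\}$ that contains
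\begin{itemize}
\item $(c,X,c+a)$, if $X\to a$ is a rule;
\item $(c,X,d)$, if $X\to aY$ is a rule and $(c+a,Y,d)\in\T_k^M$;
\item $(c,X,d)$, if $X\to aYZ$ is a rule and, for some $e$, one of $(c+a,Y,e)$ and $(e,Z,d)$ is in $\T_k^M$ and the other is in $\T_{k-1}^M$.
\end{itemize}
Once $\T_{k-1}^M$ is known, each clause has at most one unknown premise. \emph{Round $k$} solves this linear system exactly, and so accelerates all its cycles. We write $\C_k^M$ for the subgraph of $\C$ in which counter values are at most $M$ and edges of the third kind require $(c+a,Y,e)\in\T_k^M$.

\begin{example}
The rules $X\to0$, $X\to(-1)\,XZ$ and $Z\to2$ give $\sigma_X(c)=2c$. Kleene iteration needs more than $c$ steps to find this value. Round $1$ finds it as soon as $M\geq2c$.
\end{example}

\begin{proposition}\label{prop:space}
Membership in $\T_k^M$, and the existence in $\C_k^M$ of a climb reachable from a given vertex, are decidable in space polynomial in $|G|$, $k$ and $\log M$.
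\end{proposition}
\begin{proof}
Membership in $\T_k^M$ is a reachability question in a graph with $N(M+1)^2$ vertices, whose edges are recognized by membership tests in $\T_{k-1}^M$. Savitch's algorithm~\cite{Sav70} solves it in polynomial space, plus the space of one such test. The recursion has depth $k+1$. To find a climb, enumerate its endpoints and apply the same algorithm to $\C_k^M$, with one extra bit recording whether a push edge was used. \qed
\end{proof}

\section{Convergence}\label{sec:conv}

We now show that a polynomial $k$ and an exponential $M$ are enough. Section~\ref{sub:sat} proves that trees of high rank saturate, and Section~\ref{sub:cover} uses this to answer queries of the form $\sigma_X(c)\geq D$.

\subsection{Saturation}\label{sub:sat}

Call a tree \emph{progressing} if $\eff(p)>\eff(p')$ whenever $p\prec p'$ have the same symbol. The next lemma resembles the dichotomy of~\cite{LS07}. A progressing tree with moderate values either has small rank, or can be rearranged into a tree with a very large effect. The rearrangement needs no extra input, and it raises the rank only slightly.

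\begin{lemma}\label{lem:sat}
Let $s$ be a progressing $X$-tree that is valid from $c$ and has all its values at most $L$, where $L\geq1$. Let $q\geq2L$ be an integer, and suppose that
\[
\rank(s)>N\,(1+\log(L+1))\,(1+\log q).
\]
Then some $X$-tree $s'$ is valid from $c$, has effect at least $q-3L$, has rank at most $\rank(s)+1+\log q$, and has all its values at most $(2q+4)L$.
\end{lemma}
\begin{proof}
For each symbol $Y$ occurring in $s$, choose a node $p_Y$ of largest input among the nodes with symbol $Y$. For a node $p$ with symbol $Y$, put
\[
\gap(p)=\inp(p_Y)-\inp(p)+1\in\{1,\ldots,L+1\},
\]
and give $p$ the \emph{color} $(Y,\lfloor\log\gap(p)\rfloor)$. There are at most $N(1+\log(L+1))$ colors.

We claim that some node has $q$ pairwise incomparable proper descendants of its own color. Suppose not. We show by induction on $\kappa\geq1$ that a subtree using at most $\kappa$ colors has rank at most $\kappa(1+\log q)$. Let $U$ consist of the nodes of the subtree that have the color of its root, together with their ancestors in the subtree. The nodes of $U$ with no child in $U$ have this color and are pairwise incomparable, so there are at most $q$ of them. Subtrees rooted outside $U$ use at most $\kappa-1$ colors, and there are none if $\kappa=1$. Lemma~\ref{lem:rank} completes the induction. The resulting bound contradicts the assumption on $\rank(s)$, which proves the claim.

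Let $p$ be such a node, $Y$ its symbol, and $p_1,\ldots,p_q$ the descendants. Put $g=\gap(p)$. Since the colors agree, $\gap(p_i)\leq2g-1$, that is,
\begin{equation}\label{eq:shift}
\inp(p_i)+(g-1)\geq\inp(p)\qquad(1\leq i\leq q).
\end{equation}
Run $s_p$ from $\inp(p_Y)=\inp(p)+(g-1)$. This raises all its inputs by $g-1$. Now replace the subtrees at $p_1,\ldots,p_q$, from left to right, by copies of $s_p$. Each replacement raises all later values by $\eff(p)-\eff(p_i)\geq1$. By~\eqref{eq:shift}, each copy thus starts from a value at least $\inp(p)$, and is valid. We obtain a $Y$-tree that is valid from $\inp(p_Y)$ and has effect at least $\eff(p)+q$.

Let $s'$ be the result of substituting this tree for $s_{p_Y}$ in $s$. All subtrees of $s$ have effects between $-L$ and $L$, so the substitution gains at least $q-2L\geq0$. Hence $s'$ is valid from $c$, and its effect is at least $q-3L$.

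For the rank, apply Lemma~\ref{lem:rank} to the set of proper ancestors in $s'$ of the roots of the $q$ copies. Every subtree rooted outside this set is a copy of a subtree of $s$. Finally, the yield of $s'$ is a concatenation of $2q+3$ factors of the yield of $s$, and each prefix of such a factor has sum at most $L$. So the values of $s'$ are at most $c+(2q+3)L\leq(2q+4)L$. \qed
\end{proof}

\subsection{Covering queries}\label{sub:cover}

Given $c,D\in\Nat$, define
\begin{equation}\label{eq:param}
\begin{array}{l@{\qquad}l}
H=D+NE, & k=\lceil N(1+\log(L+1))(1+\log q)\rceil,\\
L=c+N(A+H), & K=k+3+\lceil\log q\rceil,\\
q=H+3L, & M=(2q+6)L.
\end{array}
\end{equation}
With $\ell=N+\log(A+c+D)$, we have $\log M=O(\ell)$ and $K=O(N\ell^2)$. The number $H$ is the saturation threshold: an effect of $H$ pays for $N$ default trees and still leaves $D$.

\begin{proposition}\label{prop:conv}
If $\sigma_X(c)\geq D$, then $(c,X,d)\in\T_K^M$ for some $d\geq D$, or $\C_K^M$ contains a climb reachable from $(c,X)$.
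\end{proposition}
\begin{proof}[Sketch]
Traverse a smallest tree witnessing $\sigma_X(c)\geq D$. Stop at the first increasing loop along the current branch, or at the first completed subtree whose effect is at least $H$ or whose rank exceeds $k$. Up to that point, all values are at most $L$. If the loop is pushing, it is the required climb. Every other stop provides a subtree of effect at least $H$, directly, by repeating the loop, or by Lemma~\ref{lem:sat}. The branch leading to this subtree has no increasing loop, so it can be shortened to fewer than $N$ steps. The pending calls are then completed by default trees. The full proof is in Appendix~\ref{app:conv}. \qed
\end{proof}

\begin{remark}\label{rem:rounds}
The number of rounds must depend on the numbers in the input, even for terminating grammars with three symbols. Let $B=2^m$, and take the rules $X\to0$, $X\to(-B)\,XY$, $Y\to0\,XZ$ and $Z\to B+1$. Start from $(mB,X)$. Each completed use of the second rule gains one unit. As long as these uses are nested at most $m$ deep, fewer than $B$ of them are completed, so a nesting of depth $m+1$ is impossible. The best output is therefore $mB+2^m-1$. It is attained only by the full recursion of depth $m$, which has rank $m$.
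\end{remark}

The following algorithm runs $K$ rounds and inspects the result.

\medskip
\begin{lstlisting}
Cover($G$ : a grammar, $X$ : a symbol, $c,D\in\Nat$)
  compute $K$ and $M$ from $G$, $c$ and $D$
  if $(c,X,d)\in\T_K^M$ for some $d\geq D$
      return yes
  if $\C_K^M$ contains a climb reachable from $(c,X)$
      return climb
  return no
\end{lstlisting}
\medskip

\begin{theorem}\label{thm:cover}
The algorithm \textsf{Cover} runs in polynomial space. If it returns \textsf{yes}, then $\sigma_X(c)\geq D$. If it returns \textsf{no}, then $\sigma_X(c)<D$. If it returns \textsf{climb}, then $\C$ contains a climb reachable from $(c,X)$.
\end{theorem}
\begin{proof}
The space bound follows from Proposition~\ref{prop:space}. The answers \textsf{yes} and \textsf{climb} are correct by the definitions of $\T_K^M$ and $\C_K^M$. The answer \textsf{no} is correct by Proposition~\ref{prop:conv}. \qed
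\end{proof}

\section{Boundedness and Termination}\label{sec:bound}

We reduce the four problems to covering queries on numbers of polynomial length. The answer \textsf{climb} will cause no difficulty, since it decides each of them.

\subsection{Witnesses}

The counter can be unbounded without any increasing loop, because it may grow while calls return. To capture this, define a \emph{frame} for $Y$ as a sequence of between $1$ and $N$ rules, each with a marked symbol on its right-hand side, subject to three conditions. The first rule rewrites $Y$, each further rule rewrites the symbol marked in the previous one, and the last rule marks $Y$. Applying the rules in turn rewrites $Y$ into a word $\alpha Y\beta$, where $\alpha\in(V\cup\Z)^*$ and $\beta\in V^*$ have length at most $2N$. We denote the frame by $(\alpha,\beta)$.

A \emph{return pattern} at $(c,Y)$ consists of a frame $(\alpha,\beta)$ for $Y$ and a number $d\in\Nat$ such that
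\begin{equation}\label{eq:return}
\sigma_\alpha(c)\geq c,\qquad\sigma_Y(c)\geq d,\qquad\sigma_\beta(d)\geq d+1.
\end{equation}
It forces $\sigma_Y(c)=+\infty$. Indeed, if $Y$ can output $e\geq d$ from $c$, then $\alpha Y\beta$ can output at least $e+1$ from $c$.

We say that $Y$ has \emph{unbounded input} if $(c,Y)$ is reachable for infinitely many $c$. It is \emph{self-pushing} if $\C$ has a pushing path from $(c,Y)$ to $(c',Y)$ for some $c,c'\in\Nat$.

\begin{lemma}\label{lem:wit}
A grammar with initial configuration $(c_0,S)$ is
\begin{enumerate}
\item[(a)] non-terminating if and only if it has a reachable loop;
\item[(b)] counter-unbounded if and only if it has a reachable increasing loop, or a return pattern at a reachable vertex;
\item[(c)] stack-unbounded if and only if it has a reachable pushing loop, or a self-pushing symbol with unbounded input.
\end{enumerate}
\end{lemma}
\begin{proof}[Sketch]
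Each witness can be iterated. Conversely, (a) follows from Dickson's lemma. For (b), the absence of witnesses allows us to shrink every tree until inputs strictly decrease along recursive calls. Then all reachable summaries are finite, and so is the reachable part of $\C$. For (c), we count the push edges that leave each symbol along a path. The full proof is in Appendix~\ref{app:wit}. \qed
\end{proof}

The next lemma bounds the numbers that occur in witnesses.

\begin{lemma}\label{lem:small}
Let $b\in\{0,1\}$. If $\sigma_X(c)\geq c+b$, then $\sigma_X(c')\geq c'+b$ for every $c'\geq\min\{c,5NE^2\}$.
\end{lemma}
\begin{proof}
The case $c'\geq c$ follows by shifting. It remains to find an $X$-tree of effect at least $b$ whose updates have absolute values summing to at most $5NE^2$. Take a smallest $X$-tree of effect at least $b$, disregarding validity. If no symbol repeats along a branch, it has fewer than $2^N$ nodes and we are done.

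Otherwise, choose $p\prec p'$ with the same symbol $Y$, with $p$ as deep as possible. Then the subtree at $p$ has fewer than $2^{N+1}$ nodes, and $\eff(p)>\eff(p')$ by minimality. Removing the subtree at $p'$ from the subtree at $p$ leaves a context of positive effect. There is also an $X$-tree with at most $N2^N$ nodes that contains a node with symbol $Y$: follow a shortest sequence of rules from $X$ to $Y$ among productive symbols, and use default trees elsewhere. Insert $NE+1$ copies of the context at this node. The effect becomes positive, and the absolute values of the updates sum to at most $NE+2E(NE+1)\leq5NE^2$. \qed
\end{proof}

\subsection{Upper bounds}

We first express paths and words by auxiliary symbols. Fix a target $Y\in V$. For each $X\in V$, add three symbols $X_Y^*$, $X_Y^+$ and $X_Y^\downarrow$. For $\circ\in\{*,+,\downarrow\}$, let $\bar\circ$ be $\downarrow$ if $\circ$ is $\downarrow$, and $*$ otherwise. Add the rule $Y_Y^*\to0$ and the rules
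\[
\begin{array}{l@{\qquad}l}
X_Y^\circ\to a\,Z_Y^{\bar\circ} & \text{for each rule }X\to aZ,\\
X_Y^\circ\to a\,Z_Y^{*}\quad\text{and}\quad X_Y^\circ\to a\,Z\,W_Y^{\bar\circ} & \text{for each rule }X\to aZW.
\end{array}
\]
These rules follow the edges of $\C$. So $X_Y^*$ can output $d$ from $c$ if and only if $\C$ has a path from $(c,X)$ to $(d,Y)$. The symbols $X_Y^+$ and $X_Y^\downarrow$ describe the nonempty paths and the pushing paths in the same way.

A word $w_1\cdots w_l$ over $V\cup\Z$ is represented by the first of $l+1$ new symbols $W_1,\ldots,W_{l+1}$. The rules are $W_{l+1}\to0$, together with $W_i\to w_i\,W_{i+1}$ if $w_i\in\Z$, and $W_i\to0\,w_i\,W_{i+1}$ if $w_i\in V$.

In both extensions, auxiliary symbols occur only at the end of auxiliary rules. A loop at an auxiliary symbol is therefore never pushing, and every climb of an extension is a climb of $G$. We use one extension at a time, for one target or for one word of a frame. Such an extension has at most $4N$ symbols, so Lemma~\ref{lem:small} applies to it with the threshold $D_0=20NA^22^{8N}$.

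\medskip

In the algorithm below, each inequality is evaluated by calling \textsf{Cover} on the appropriate extension. Conjunctions are evaluated from left to right and stop at the first \textsf{no}. If a call returns \textsf{climb}, the algorithm returns \textsf{violated} at once.

\medskip
\begin{lstlisting}
Search($G$ : a grammar, $(c_0,S)$ : a configuration, mode)
  for each $Y\in V$ and each $c\in\{0,\ldots,D_0+E\}$
    if $\sigma_{S_Y^*}(c_0)\geq c$
      if mode is termination and $\sigma_{Y_Y^+}(c)\geq c$ return violated
      if mode is stack and $\sigma_{Y_Y^\downarrow}(c)\geq c$ return violated
      if mode is counter
        if $\sigma_{Y_Y^+}(c)\geq c+1$ return violated
        for each frame $(\alpha,\beta)$ of $Y$ and each $d\in\{0,\ldots,D_0\}$
          if $\sigma_\alpha(c)\geq c$ and $\sigma_Y(c)\geq d$ and $\sigma_\beta(d)\geq d+1$
            return violated
  return none
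\end{lstlisting}
\medskip

\begin{proposition}\label{prop:upper}
Termination, counter-boundedness, stack-boundedness and boundedness of grammars are in \pspace.
\end{proposition}
\begin{proof}
Frames and the enumerated numbers have polynomial size. By Theorem~\ref{thm:cover}, \textsf{Search} runs in polynomial space.

\smallskip\noindent\emph{Reported climbs are reachable.}
Erasing the decorations maps a path of the first extension to a path of $\C$. So a climb reported at line~3 is reachable. Once line~3 succeeds, some vertex $(c',Y)$ with $c'\geq c$ is reachable. The queries on $Y_Y^+$, $Y_Y^\downarrow$, $\alpha$ and $Y$ explore only calls that $G$ can make from $(c,Y)$. Once the queries on $\alpha$ and $Y$ succeed, $G$ can reach a configuration whose stack starts with $\beta$ and whose counter is at least $d$. In all cases, a reported climb is reachable after an upward shift, and all four properties fail.

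\smallskip\noindent\emph{Termination and counter-boundedness.}
If \textsf{violated} is returned after successful queries, an upward shift gives a reachable loop of the type required by the mode, or a return pattern at a reachable vertex.

Conversely, suppose that a loop of the required type starts at a reachable vertex $(c,Y)$. By Lemma~\ref{lem:small}, the corresponding inequalities hold with $\min\{c,D_0\}$ in place of $c$. Suppose next that~\eqref{eq:return} holds at a reachable vertex $(c,Y)$. Put $c'=\min\{c,D_0+E\}$ and $d'=\min\{d,D_0\}$. Lemma~\ref{lem:small} gives $\sigma_\alpha(c')\geq c'$ and $\sigma_\beta(d')\geq d'+1$. Moreover $\sigma_Y(c')\geq d'$. This is clear if $c'=c$, and otherwise the default $Y$-tree outputs at least $D_0$ from $c'$. So the witness lies in the enumerated range, and \textsf{Search} returns \textsf{violated}. By Lemma~\ref{lem:wit}(a,b), this decides termination and counter-boundedness.

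\smallskip\noindent\emph{Stack-boundedness.}
The same argument shows that the stack mode decides whether a pushing loop is reachable. Assume that none is, so that no climb is reachable either. By Lemma~\ref{lem:wit}(c), it remains to look for a self-pushing symbol $Y$ with unbounded input. The symbol $Y$ is self-pushing if and only if $Y_Y^\downarrow$ is productive, which is decidable in polynomial time. It has unbounded input if and only if $\sigma_{S_Y^*}(c_0)=+\infty$, which requires $S_Y^*$ to be productive.

In that case, let $G_Y$ be the extension for the target $Y$, with all unproductive symbols and all rules that mention them removed. Its initial configuration is $(c_0,S_Y^*)$, and it has no reachable climb. We claim that $\sigma_{S_Y^*}(c_0)=+\infty$ if and only if $G_Y$ is counter-unbounded. The forward implication is immediate.

For the converse, Lemma~\ref{lem:wit}(b) gives a reachable vertex $(c,Z)$ of $G_Y$ with a return pattern or an increasing loop. Such a loop is not pushing, so it can be repeated and then followed by the default $Z$-tree. In both cases $\sigma_Z(c)=+\infty$. Fix a reachable configuration $(c,Z\beta)$. Let $Z$ produce an arbitrarily large output, and complete $\beta$ by default trees, which loses at most $|\beta|E$. This proves the claim. It thus suffices to run the counter mode on the grammars $G_Y$.

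\smallskip
Finally, boundedness is the conjunction of counter-boundedness and stack-boundedness. \qed
\end{proof}

\subsection{Lower bound}

A \emph{subset-sum game} is given by numbers $a_i^0,a_i^1\in\Nat$ for $1\leq i\leq2n$ and a target $\tau\in\Nat$, all in binary. At step $i$, one of $a_i^0$ and $a_i^1$ is chosen, by the universal player if $i$ is odd and by the existential player if $i$ is even. The existential player wins if the chosen numbers sum to $\tau$. Deciding whether she has a winning strategy is \pspace-complete~\cite{Tra06,FJ15}.

\begin{proposition}\label{prop:lower}
The four problems are \pspace-hard, even when all updates are in $\{-1,0,1\}$ and $c_0=0$.
\end{proposition}
\begin{proof}
Put $c_0=2^n\tau$, $B=c_0+1$ and $w_i=2^{n-\lceil i/2\rceil}$. For $1\leq i\leq2n$ and $b\in\{0,1\}$, take the rules
\[
\begin{array}{l@{\qquad}l}
X_i\to0\;U_i^0\,U_i^1\quad(i\text{ odd}), & X_i\to0\;U_i^b\quad(i\text{ even}),\\
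U_i^b\to(Ba_i^b)\;X_{i+1}\,R_i^b, & R_i^b\to-(B+w_i)\,a_i^b,\\
X_{2n+1}\to(-B\tau)\;F, & F\to B\tau.
\end{array}
\]
The $X_1$-trees are the strategies of the existential player. The $2^n$ nodes with symbol $X_{2n+1}$ are the plays of the strategy. A completed call to $U_i^b$ lies above $w_i$ plays and charges a \emph{penalty} of $w_ia_i^b$. So the total penalty is the sum, over all plays, of the sum of the play. At a play with sum $s$, the counter equals $Bs+c_0$ minus the penalties charged so far.

Suppose that the tree is valid from $c_0$. Each play then satisfies $Bs+c_0\geq B\tau$, hence $s\geq\tau$. The output is nonnegative, so the total penalty is at most $2^n\tau$. Therefore every play has sum $\tau$. Conversely, if every play has sum $\tau$, then the penalties never exceed $c_0$, and the tree is valid.

Add the rules $S\to0\;X_1Z$ and $Z\to1\;ZZ$. If the existential player wins, a climb is reachable from $(c_0,S)$. Otherwise $Z$ never reaches the top of the stack, and the remaining rules are not recursive, so all four properties hold.

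Finally, each update can be produced as a sequence of unit updates of the same sign, by polynomially many non-recursive symbols that double one another. The initial value can be produced in the same way. \qed
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower}, with the translations of Section~\ref{sec:acc}, give our main result.

\begin{theorem}\label{thm:main}
Termination, boundedness, counter-boundedness and stack-boundedness of one-dimensional PVASS are \pspace-complete, for unary as well as binary updates.
\end{theorem}

\begin{remark}
Coverability asks whether a given state is reachable with a counter value at least $D$. It is \pspace-complete for one-dimensional PVASS that are stack-bounded. Indeed, it reduces to queries $\sigma_{S_Y^*}(c_0)\geq D$, on which \textsf{Cover} cannot return \textsf{climb}. Hardness is given by the non-recursive part of the construction above.
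\end{remark}

\section{Conclusion and Future Work}\label{sec:concl}

We have determined the complexity of termination and of the three boundedness problems for pushdown vector addition systems of dimension one. As for integer constraints, acceleration converges quickly because continued progress of strictly increasing functions leads to saturation.

\medskip

Our bound on the number of rounds is quadratic in the bit length of the numbers, while Remark~\ref{rem:rounds} gives only a linear lower bound. It would be interesting to know which is right. The algorithm \textsf{Cover} may give up when a climb is reachable, so it does not decide coverability for arbitrary systems. Lemma~\ref{lem:sat} also relies on the total order of counter values, and we do not know a counterpart of it for two counters.

\begin{thebibliography}{EHL+21}

\bibitem[AG11]{AG11}
M.~F. Atig and P.~Ganty.
Approximating Petri net reachability along context-free traces.
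In \emph{FSTTCS}, 2011.

\bibitem[BC25]{BC25}
C.~Bizi\`ere and W.~Czerwi\'nski.
Reachability in one-dimensional pushdown vector addition systems is decidable.
In \emph{STOC}, 2025. arXiv:2411.02386.

\bibitem[EHL+21]{EHL21}
M.~Englert, P.~Hofman, S.~Lasota, R.~Lazi\'c, J.~Leroux, and J.~Straszy\'nski.
A lower bound for the coverability problem in acyclic pushdown VAS.
\emph{Information Processing Letters}, 167, 2021.

\bibitem[EKL10]{EKL10}
J.~Esparza, S.~Kiefer, and M.~Luttenberger.
Newtonian program analysis.
\emph{Journal of the ACM}, 57(6), 2010.

\bibitem[ELS14]{ELS14}
J.~Esparza, M.~Luttenberger, and M.~Schlund.
A brief history of Strahler numbers.
In \emph{LATA}, 2014.

\bibitem[FJ15]{FJ15}
J.~Fearnley and M.~Jurdzi\'nski.
Reachability in two-clock timed automata is PSPACE-complete.
\emph{Information and Computation}, 243, 2015.

\bibitem[LPS14]{LPS14}
J.~Leroux, M.~Praveen, and G.~Sutre.
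Hyper-Ackermannian bounds for pushdown vector addition systems.
In \emph{CSL-LICS}, 2014.

\bibitem[LS07]{LS07}
J.~Leroux and G.~Sutre.
Accelerated data-flow analysis.
In \emph{SAS}, 2007. Long version on arXiv, December 2008.

\bibitem[LST15a]{LST15a}
J.~Leroux, G.~Sutre, and P.~Totzke.
On boundedness problems for pushdown vector addition systems.
In \emph{Reachability Problems}, 2015. arXiv:1507.07362.

\bibitem[LST15b]{LST15b}
J.~Leroux, G.~Sutre, and P.~Totzke.
On the coverability problem for pushdown vector addition systems in one dimension.
In \emph{ICALP}, 2015. arXiv:1503.04018.

\bibitem[Rac78]{Rac78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theoretical Computer Science}, 6, 1978.

\bibitem[Sav70]{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2), 1970.

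\bibitem[Tra06]{Tra06}
S.~Travers.
The complexity of membership problems for circuits over sets of integers.
\emph{Theoretical Computer Science}, 369, 2006.

\bibitem[XF26]{XF26}
C.~Xue and Y.~Fu.
On the reachability problem for one-dimensional thin grammar vector addition systems.
arXiv:2602.05315, 2026.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:conv}}\label{app:conv}

We use the parameters~\eqref{eq:param}. Note that $NE\leq H\leq L$, $q\geq2L$ and $k\geq N$. Let $t$ have the fewest nodes among the $X$-trees that are valid from $c$ and have output at least $D$. For nodes $p\prec p'$ with the same symbol,
\begin{equation}\label{eq:min}
\inp(p')\leq\inp(p)\quad\text{implies}\quad\eff(p')<\eff(p),
\end{equation}
since otherwise $t_p$ could be replaced by $t_{p'}$.

Traverse $t$ depth-first, from left to right. We \emph{enter} a node just before its update, and we \emph{leave} it when its subtree is complete. Stop at the first occurrence of one of the following events:
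\begin{enumerate}
\item[(1)] we enter a node $p'$ that has an ancestor $p$ with the same symbol and with $\inp(p)<\inp(p')$;
\item[(2)] we leave a node $p$ with $\eff(p)\geq H$;
\item[(3)] we leave a node $p$ with $\rank(t_p)>k$.
\end{enumerate}
Every subtree left before the stop has effect less than $H$ and rank at most $k$.

\paragraph{Values before the stop.}
Consider the branch to a node entered before the stop. From a node to its child, the input grows by at most $A+H$, which accounts for one update and at most one completed sibling. A node whose symbol has already occurred on the branch has an input no larger than that of the earlier occurrence. Hence the running maximum of the inputs increases at most $N-1$ times, and all these inputs are at most $c+(N-1)(A+H)$.

Every value other than $c$ is the input of a node plus the update of that node. So all values met up to the stop are at most $L$. If no event occurs, then $t$ has rank at most $k$ and values at most $L$, and we are done.

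\paragraph{Producing a saturated subtree.}
Suppose that the event is (1) and that the branch from $p$ to $p'$ gives a pushing path. The subtrees hanging to the left of the branch from the root to $p'$ were all left before the stop. This branch is therefore a path of $\C_k^L$, which is a subgraph of $\C_K^M$. It ends with a climb, and we are done.

In all other cases, we construct a tree $s$ with the following properties:
\begin{quote}
$(\ast)$\quad $s$ has the same root symbol as $t_p$, is valid from $\inp(p)$, and has effect at least $H$, rank at most $k+2+\log q$, and values at most $(2q+4)L$.
\end{quote}

\emph{Event (1), without a push edge.} Each step from $p$ to $p'$ goes to a last child. Removing $t_{p'}$ from $t_p$ thus leaves a context whose whole yield precedes the hole. This yield is valid from $\inp(p)$, its sum is at least $1$, and its prefix sums are at most $L$. Nest $H+E$ copies of the context, and fill the last hole with a default tree. The default tree starts from a value at least $H+E$, so the result $s$ is valid and has effect at least $H$. Its values are at most $(H+E+1)L+E\leq(2q+4)L$. Its rank is at most $k+1$, by Lemma~\ref{lem:rank} applied to the branch that leads to the last hole.

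\emph{Event (2).} Take $s=t_p$. The children of $p$ were left before the stop, so the rank is at most $k+1$.

\emph{Event (3).} For the same reason, $t_p$ has rank exactly $k+1$. All its nodes were entered without triggering event (1), so $t_p$ is progressing by~\eqref{eq:min}. Its values are at most $L$. Lemma~\ref{lem:sat} gives a tree $s$ satisfying $(\ast)$, because $q-3L=H$.

\paragraph{Completing the tree.}
Let $p_0,\ldots,p_m$ be the branch from the root to $p=p_m$. All these nodes were entered before the stop. Let $i_0$ be the last index at which the symbol of $p_0$ occurs. As long as $i_j<m$, let $i_{j+1}$ be the last index at which the symbol of $p_{i_j+1}$ occurs. The process ends with $i_h=m$ for some $h$. The nodes $p_{i_0},\ldots,p_{i_h}$ have distinct symbols, so $h<N$.

Build an $X$-tree $t'$ whose main branch consists of copies of $p_{i_0},\ldots,p_{i_{h-1}}$, followed by the root of $s$. For $j<h$, the copy of $p_{i_j}$ keeps its rule, and the next node of the main branch takes the place of its child $p_{i_j+1}$. If this child has a left sibling, the subtree of that sibling is kept. If it has a right sibling, the subtree of that sibling is replaced by a default tree.

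Since event (1) did not occur on the branch, we have $\inp(p_{i_0})\leq c$ and $\inp(p_{i_{j+1}})\leq\inp(p_{i_j+1})$. By induction on $j$, the $j$-th node of the main branch has an input in $t'$ that is at least $\inp(p_{i_j})$. This input is also at most $c+j(A+H)\leq L$. So the kept subtrees and $s$ are run with an upward shift between $0$ and $L$, and they are valid.

The output of $s$ is at least $H=D+NE$, and fewer than $N$ default trees follow. Hence $t'$ is valid from $c$ and has output at least $D$. Its values are at most
\[
(2q+4)L+L+NE\leq M .
\]
If $h=0$, then $t'=s$. Otherwise, apply Lemma~\ref{lem:rank} to the $h$ copied nodes of the main branch. In both cases $\rank(t')\leq k+3+\log q\leq K$. The output $d$ of $t'$ thus satisfies $d\geq D$ and $(c,X,d)\in\T_K^M$. \qed

\section{Proof of Lemma~\ref{lem:wit}}\label{app:wit}

We use Dickson's lemma in the following form. Every infinite sequence in $\Nat\times V$ has two terms $(c,Y)$ and $(c',Y)$, in this order, with $c\leq c'$.

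\paragraph{Part (a).}
A reachable loop can be repeated forever. Conversely, an infinite run has infinitely many positions whose stack height is at most that of every later position. By Dickson's lemma, two of them have the same top symbol $Y$ and counter values $c\leq c'$, in this order. Between them, the run does not touch the stack below the first $Y$. Hence $(c,Y)\to^+(c',Y\beta)$ for some $\beta$, and this is a reachable loop.

\paragraph{Part (b).}
Repeating an increasing loop makes the counter unbounded. So does a return pattern at a reachable vertex $(c,Y)$, since it gives $\sigma_Y(c)=+\infty$. Assume now that neither witness exists. Call a tree \emph{reachable} if it is a $Y$-tree considered from a value $c$ such that it is valid from $c$ and $(c,Y)$ is reachable. Subtrees of reachable trees are reachable. In such a tree, nodes $p\prec p'$ with the same symbol satisfy $\inp(p')\leq\inp(p)$, since there is no reachable increasing loop.

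\smallskip
\emph{Step 1: if moreover $\inp(p')=\inp(p)$, then $\eff(p)\leq\eff(p')$.}
Take a counterexample with the fewest nodes. Its root is $p$. Let $Y$ be the symbol of $p$, and let $c=\inp(p)$. If the branch from $p$ to $p'$ has at most $N$ edges, its rules form a frame. Together with $d=c+\eff(p')$, this frame is a return pattern at $(c,Y)$, a contradiction.

Otherwise, the branch contains nodes $r\prec r'$ with the same symbol and with $r\neq p$. If $\inp(r')<\inp(r)$, delete the segment from $r$ to $r'$ in the corresponding path of $\C$, and shift the remainder upwards. This gives an increasing loop at $(c,Y)$, which is impossible. So $\inp(r')=\inp(r)$, and $\eff(r)\leq\eff(r')$ by minimality. Replace the subtree at $r$ by the subtree at $r'$. The input and effect of $p'$ are unchanged, and the effect of the root does not decrease. We obtain a smaller counterexample, again a contradiction.

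\smallskip
\emph{Step 2: $\sigma_Y(c)<+\infty$ for every reachable vertex $(c,Y)$.}
Call a tree \emph{descending} if $\inp(p')<\inp(p)$ whenever $p\prec p'$ have the same symbol. By Step~1, a reachable tree that is not descending can be made smaller without lowering its output, by replacing $t_p$ with $t_{p'}$. So it is enough to show that finitely many descending $Y$-trees are valid from $c$.

Suppose that there are infinitely many. Each configuration has finitely many successors. By K\"onig's lemma, there is an infinite run from $(c,Y)$ each of whose prefixes is a prefix of the run of a descending tree. The argument of part~(a) finds two positions of this run that rewrite nodes $p\prec p'$ with the same symbol and with $\inp(p)\leq\inp(p')$. This contradicts the definition of descending trees.

\smallskip
\emph{Step 3: the counter is bounded.}
By Step~2, every reachable vertex of $\C$ has finitely many successors. If infinitely many vertices were reachable, K\"onig's lemma would give an infinite path of pairwise distinct vertices. By Dickson's lemma, this path would contain an increasing loop. So finitely many vertices are reachable, which bounds the counter in configurations with a nonempty stack. When the stack is empty, the counter is at most $\sigma_S(c_0)$, which is finite by Step~2.

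\paragraph{Part (c).}
Repeating a pushing loop makes the stack unbounded. Suppose next that $Y$ is self-pushing and has unbounded input. A fixed pushing path from $Y$ to $Y$ can be repeated any prescribed number of times from a sufficiently large input. So the stack is again unbounded.

Assume now that neither witness exists, and consider a path of $\C$ from $(c_0,S)$. If $Y$ has unbounded input, then at most one push edge of the path leaves a vertex with symbol $Y$, since otherwise $Y$ would be self-pushing. If the reachable inputs of $Y$ are at most $\mu_Y$, then the counter strictly decreases from one such push edge to the next, since otherwise there would be a pushing loop. So there are at most $\mu_Y+1$ of them. The number of push edges on the path is thus bounded independently of the path, and so is the stack height. \qed

\end{document}
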